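# Charged Higgs Bosons in Multiple $b\bar bW^\pm$ Final States: the Largest Possible Number of Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A heavy charged Higgs boson can reach the $b\bar bW^\pm$ final state through several light neutral scalars. I determine how large their summed squared coupling $N$, the effective number of channels, can be. For two Higgs doublets and any number of neutral singlets, with arbitrary mixing and CP violation, I prove an inequality between $N$, the one-loop $T$ parameter and one quartic coupling. A single singlet saturates it. The value $N=2$ used in earlier work at $M_{H^\pm}=500$ GeV is excluded in this whole class, and two doublets alone give $N\le1.09$. An explicit model with a stable vacuum reaches $N=1.43$ with $T\simeq0$, which makes the second $b\bar b$ peak four times larger than two doublets allow.

## 1. Introduction

A charged Higgs boson at the Large Hadron Collider (LHC) would show that the scalar sector of the Standard Model (SM) is incomplete. In a 2-Higgs Doublet Model (2HDM), a heavy $H^\pm$ is produced with a top quark and can decay to $b\bar bW^\pm$ through $tb$, $W^\pm h$, $W^\pm H$ or $W^\pm A$. Moretti, Santos and Sharma [1,2] proposed to enhance this signal by opening all four channels. For $M_{H^\pm}=500$ GeV and neutral masses up to 150 GeV they found two $b\bar b$ peaks and a significance above $5\sigma$ with 100 fb$^{-1}$.

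Since then, ATLAS has searched for the mode with a 125 GeV scalar [3], and the $b\to s\gamma$ limit in the Type-II model has risen to $M_{H^\pm}>670$ GeV [4]. Scans of the CP-conserving 2HDM show that the $T$ parameter lets only one non-SM neutral state be much lighter than $H^\pm$ [5]. Recent projections accordingly use one bosonic channel [6]. Ref. [5] also notes that sum rules often lower the individual rates in extended models. The 2HDM with a pseudoscalar singlet (2HDM+$a$) was analysed in [7] with a neutral state degenerate with $H^\pm$. Charged Higgs benchmarks for it appear in [8], with which I have not made a point-by-point comparison.

Here I solve the optimisation over channels analytically, for any number of neutral singlets. Singlets turn out to raise the allowed total. The starting point is the $T$ parameter of [9]. That mixing can produce cancellations in $T$ is known from the 2HDM [10]. To my knowledge the sharp inequality (7) is new. All numbers below follow from closed formulae or published tables, and no simulation was performed.

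## 2. Analysis

### 2.1 Allowed Parameter Space

Take two doublets and $n\ge0$ real neutral singlets, with any renormalisable potential and positive scalar masses. In the Higgs basis,

$$H_1=\begin{pmatrix}G^+\\ (v+\eta+iG^0)/\sqrt2\end{pmatrix},\qquad H_2=\begin{pmatrix}H^+\\ (\chi_1+i\chi_2)/\sqrt2\end{pmatrix},\qquad v=246.22\ \text{GeV}.$$

A neutral mass eigenstate $\phi_k$ has squared mass $y_k$, component $\kappa_k$ along $\eta$, and component $u_k\in\mathbb R^2$ in the $(\chi_1,\chi_2)$ plane. Orthogonality gives $\sum_k\kappa_k^2=1$ and $\sum_ku_ku_k^T=\mathbb 1$. The squared $H^\pm W^\mp\phi_k$ coupling is $g^2w_k/4$, where $w_k=|u_k|^2$ and $\sum_kw_k=2$.

Write $x=M_{H^\pm}^2$ and fix a mass $m<M_{H^\pm}$, with $y_0=m^2$. The effective number of light channels is

$$N=\sum_{y_k\le y_0}w_k .$$

With $X=H_1^\dagger H_2$, the potential contains

$$\tfrac12Z_1|H_1|^4+\tfrac12Z_2|H_2|^4+Z_3|H_1|^2|H_2|^2+Z_4|X|^2+\tfrac12(Z_5X^2+\text{h.c.}).$$

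Only the last two terms split the diagonal mass terms of $H_2$. The $\chi$ block of the mass matrix, $\sum_ky_ku_ku_k^T$, therefore has eigenvalues

$$\Lambda_\pm=x+\tfrac12(Z_4\pm|Z_5|)v^2. \tag{1}$$

**The $T$ parameter.** Define

$$L(y,y')=\frac{yy'}{y-y'}\ln\frac y{y'},\qquad F(y,y')=\frac{y+y'}2-L(y,y'),\qquad z_{jk}=\det(u_j,u_k).$$

Eq. (23) of [9] states that, at one loop, $T=\mathcal G/C+T_{\rm mix}$, where

$$\mathcal G=\sum_kw_kF(x,y_k)-\sum_{j<k}z_{jk}^2F(y_j,y_k),\qquad T_{\rm mix}=\frac3C\sum_k\kappa_k^2\,[f(y_k)-f(y_{125})]. \tag{2}$$

Here $f(y)=F(M_Z^2,y)-F(M_W^2,y)$ and $y_{125}=(125\text{ GeV})^2$. The normalisation is $C=16\pi^2\alpha v^2=7.48\times10^4$ GeV$^2$ for $\alpha=1/128$.

Direct integration gives

$$F(y,y')=\frac12\int_0^\infty t^2(d_y-d_{y'})^2\,dt,\qquad d_y(t)=\frac1{t+y}-\frac1{t+x}. \tag{3}$$

Hence $G(y,y')\equiv F(x,y)+F(x,y')-F(y,y')$ obeys

$$G(y,y')=x-L(x,y)-L(x,y')+L(y,y')=\int_0^\infty t^2d_yd_{y'}\,dt. \tag{4}$$

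Using $\sum_jz_{jk}^2=w_k$ and then the Cauchy–Binet formula,

$$\mathcal G=\sum_{j<k}z_{jk}^2\,G(y_j,y_k)=\int_0^\infty t^2\det D(t)\,dt,\qquad D=\sum_kd_{y_k}u_ku_k^T. \tag{5}$$

Thus all singlets and mixing angles enter $\mathcal G$ through one $2\times2$ determinant.

For the data I use the $U=0$ fit quoted in [6]: $S=0.01\pm0.07$ and $T=0.02\pm0.05$, with correlation 0.94. Its 95% ellipse lies in $T<0.143$. For the 125 GeV state I take $1-\kappa_{125}^2\le0.09$, the range found in [5]. Eq. (3) shows that $\partial_y\partial_{y'}F<0$, so $f$ is decreasing. I assume that states with $\kappa_k\ne0$ lie below 2 TeV, which then gives $T_{\rm mix}>-0.031$. So

$$\mathcal G/C<0.18\ \text{ in general},\qquad \mathcal G/C<0.15\ \text{ in the alignment limit }\kappa_{125}^2=1. \tag{6}$$

**All channels open.** If $N=2$, then $D\ge d_{y_0}\mathbb 1>0$, so $\mathcal G\ge G(y_0,y_0)$. For $M_{H^\pm}=500$ GeV and $m=150$ GeV this gives $\mathcal G/C\ge2.05$. The spectra of [1,2] are thus excluded, whatever singlets or phases are added.

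For $n=0$, one neutral state $\phi_3$ must then be heavier than $m$. Since $w_3=1-\kappa_3^2$, one gets $N\le1+\kappa_3^2\le1.09$. This is the one-channel rule seen in [5], here with CP violation allowed.

**Main result.** *Let $\Lambda\ge\max(\Lambda_+,x)$ and $0<q\le1$, and set*

$$r=\frac{\Lambda-y_0}{x-y_0},\qquad \bar y=y_0+\frac{\Lambda-y_0}q,\qquad \Phi=(1-q)\,G(y_0,y_0)+q\,G(y_0,\bar y).$$

*Suppose that $\sqrt{r-1}+\sqrt q\ge1$ and $\Phi\ge0$. Then, for every $n$ and every mixing pattern,*

$$N\ge2-q\quad\Longrightarrow\quad\mathcal G\ge\Phi. \tag{7}$$

*Equality is attained with one singlet and conserved CP.*

For the proof, put $\ell=\Lambda-y_0$, $s=t+y_0$, $\sigma=s/(x-y_0)$ and

$$j(y)=\frac{s\,(y-y_0)}{\ell\,(t+y)},\qquad J(t)=\sum_kj(y_k)\,u_ku_k^T,\qquad \rho(t)=r\Big(1+\frac1\sigma\Big).$$

Then $d_y=d_{y_0}[1-\rho\,j(y)]$, so $D=d_{y_0}(\mathbb 1-\rho J)$. Also define

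$$\zeta(\epsilon)=\frac{\epsilon s}{\ell+\epsilon s},\qquad \psi(t)=1-\rho\,\zeta(q)=1-r\,\frac{t+x}{t+\bar y}.$$

Since $\zeta(q)=q\,j(\bar y)$, one has $d_{y_0}\psi=(1-q)d_{y_0}+q\,d_{\bar y}$, and therefore

$$\Phi=\int_0^\infty t^2d_{y_0}^2\,\psi\,dt. \tag{8}$$

1. **One direction in field space.** Fix $t$ and a unit vector $e\in\mathbb R^2$. The numbers $(e\cdot u_k)^2$ are probabilities, and under them $y_k$ has mean at most $\Lambda$. Let $\epsilon$ be the probability of $y_k>y_0$. I claim that
$$e^TJe\le\zeta(\epsilon). \tag{9}$$
The function $j$ is increasing and concave with $j(y_0)=0$, so the case $\epsilon=0$ is immediate. For $\epsilon>0$, let $c_0+c_1(y-y_0)$ be its tangent at $y_0+\ell/\epsilon$. The tangent bounds $j$ for $y>y_0$. For $y\le y_0$ one has $j(y)\le j'(y_0)(y-y_0)\le c_1(y-y_0)$, because $0<c_1\le j'(y_0)$. Averaging gives
$$e^TJe\le c_0\epsilon+c_1\ell=\epsilon\,j(y_0+\ell/\epsilon)=\zeta(\epsilon).$$

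2. **The determinant at fixed $t$.** Let $J_1\le J_2$ be the eigenvalues of $J(t)$. The probabilities $\epsilon_i$ of their eigenvectors sum to $2-N\le q$. Increase one of them until $\epsilon_1+\epsilon_2=q$. By (9), $J_i\le\zeta_i\equiv\zeta(\epsilon_i)\le\zeta(q)$. I claim that
$$\det(\mathbb 1-\rho J)\ge\mu\,\psi,\qquad \mu(t)=1+\rho\max(0,-J_1). \tag{10}$$
If $J_1<0$, the determinant equals $\mu(1-\rho J_2)\ge\mu\psi$.

   If $J_1\ge0$, then $\mu=1$. The determinant is bilinear in $(J_1,J_2)$, so it suffices to check the corners of $[0,\zeta_1]\times[0,\zeta_2]$. Corners with a zero entry give at least $\psi$. At the remaining corner, the identity $\zeta_1+\zeta_2-\zeta(q)=\zeta_1\zeta_2[2-\zeta(q)]$ gives
$$(1-\rho\zeta_1)(1-\rho\zeta_2)-\psi=\rho\,\zeta_1\zeta_2\,[\rho-2+\zeta(q)].$$
The last bracket is non-negative, since
$$\sigma(r+q\sigma)[\rho-2+\zeta(q)]=\Big(\sigma\sqrt{q(r-1)}-r\Big)^2+r\sigma\Big[\big(\sqrt{r-1}+\sqrt q\big)^2-1\Big].$$

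3. **Integration over $t$.** The factor $\mu$ cannot simply be dropped, because $\psi$ may be negative. However,
$$\partial_tj(y)=\frac{(y-y_0)^2}{\ell\,(t+y)^2}\ge0,$$
so $\partial_tJ$ is positive semidefinite and $J_1$ is non-decreasing. As $\rho$ decreases, $\mu$ is non-increasing. So is $\psi$, because $\bar y\ge x$. Both functions are bounded. Chebyshev's integral inequality for the finite measure $t^2d_{y_0}^2dt$, together with (5), (8) and (10), gives
$$\mathcal G\ge\int_0^\infty t^2d_{y_0}^2\,\mu\psi\,dt\ge\langle\mu\rangle\,\Phi\ge\Phi,$$
where $\langle\mu\rangle\ge1$ is the mean of $\mu$ in that measure.

4. **Equality.** Let $\chi_1$ be an eigenstate with squared mass $y_0$. Let $\chi_2$ mix with one singlet, with weights $1-q$ and $q$ in states of squared masses $y_0$ and $\bar y$. Then $N=2-q$ and $\Lambda_+=\Lambda$, and (5) gives $\mathcal G=\Phi$. The potential (14) below realises this spectrum. ∎

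By (8), $\Phi$ decreases strictly with $q$, from $G(y_0,y_0)$ to $G(y_0,\Lambda)\le0$. For $0\le\tau<G(y_0,y_0)$, the equation $\Phi=\tau$ thus has a unique root $q_*$. If $\sqrt{r-1}+\sqrt{q_*}>1$, applying (7) just below $q_*$ and using step 4 gives the exact optimum:

$$\max\{N:\ \mathcal G\le\tau,\ \Lambda_+\le\Lambda\}=2-q_*\qquad\text{for every }n\ge1. \tag{11}$$

**Unitarity.** The high-energy scalar scattering matrix must have norm at most $8\pi$. The numbers $Z_3-Z_4$, $Z_3+2Z_4+3|Z_5|$ and $3Z_2$ are its expectation values in normalised states built from the doublets [11]. They obey the same bound whatever other couplings are present. Subtracting the first from the second and using (1),

$$\Lambda_+\le x+\tfrac{8\pi}3v^2. \tag{12}$$

More can be said for $n=1$ in the alignment limit, where $Z_1v^2=y_{125}$. If $N>1$, at least two of the three non-SM states are light. Their span meets the $\chi$ plane, so $\Lambda_-\le y_0$. Boundedness from below requires $Z_3+Z_4-|Z_5|\ge-\sqrt{Z_1Z_2}$, as terms odd in $H_2$ drop out on averaging over $H_2\to\pm H_2$. Combining these with $Z_3+2Z_4+3|Z_5|\le8\pi$ and $3Z_2\le8\pi$ gives

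$$\Lambda_+\le x+\tfrac15\Big[\big(8\pi+\sqrt{8\pi Z_1/3}\,\big)v^2-3(x-y_0)\Big]. \tag{13}$$

Table 1 evaluates (7) with these limits. In each row the condition on $r$ and $q$ holds, and $\Phi/C$ exceeds the relevant bound in (6).

| $M_{H^\pm}$ [GeV] | Model | $\Lambda$ | $q$ | $G(y_0,y_0)$ | $G(y_0,\bar y)$ | $\Phi/C$ | Result |
|---|---|---|---|---|---|---|---|
| 500 | any $n$, Eq. (12) | 7.579 | 0.29 | 1.692 | −3.588 | 0.215 | $N<1.71$ |
| 500 | $n=1$ aligned, Eq. (13) | 4.327 | 0.45 | 1.692 | −1.809 | 0.156 | $N<1.55$ |
| 670 | $n=1$ aligned, Eq. (13) | 5.122 | 0.78 | 3.506 | −0.832 | 0.164 | $N<1.22$ |

*Table 1: Upper limits on $N$ for $m=130$ GeV. $\Lambda$ and $G$ are in units of $10^5$ GeV$^2$.*

**A required heavy state.** Suppose instead that all states with $w_k>0$ have $y_k\le\bar y$, for a given $\bar y\ge x$. Put $\ell=q(\bar y-y_0)$ and $r=\ell/(x-y_0)$. Then (9) holds with the linear function $\zeta(\epsilon)=\epsilon\,j(\bar y)$. The last corner in step 2 is now immediate, and step 3 is unchanged. So (7) holds for this $\bar y$ whenever $\Phi\ge0$, with no assumption on the quartic couplings.

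For $M_{H^\pm}=500$ GeV, $m=130$ GeV, $q=0.57$ and $\bar y=(750\text{ GeV})^2$, one finds $\Phi/C=0.19$. A signal with $N\ge1.43$ would therefore imply a neutral scalar above 750 GeV.

### 2.2 Decays of Charged Higgs Bosons

I now construct a model with the masses simulated in [2]: $M_{H^\pm}=500$, $M_h=80$, $M_H=125$ and $M_A=130$ GeV. Add a real pseudoscalar singlet $P$ and set $\xi=2\,\mathrm{Im}X/v=\chi_2+\dots$. Let $\mathcal M$ be a symmetric $2\times2$ matrix with eigenvalues $y_A<y_{A'}$ and $\mathcal M_{11}=(1-q)y_A+qy_{A'}$. Take

$$\begin{aligned}V={}&\frac{Z_1}2\Big(|H_1|^2+|H_2|^2-\frac{v^2}2\Big)^2+y_h|H_2|^2+\frac{2(x-y_h)}{v^2}\big(|H_1|^2|H_2|^2-|X|^2\big)\\&+\frac12\,(\xi,P)\,\big[\mathcal M-\mathrm{diag}(y_h,0)\big]\,(\xi,P)^T,\end{aligned} \tag{14}$$

with $Z_1v^2=y_{125}$. This potential has the following properties.

- **Vacuum.** For $y_h\le y_A$, every term is non-negative and vanishes in the electroweak vacuum. That vacuum is therefore a global minimum.

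- **Spectrum.** The state $H=\eta$ is exactly SM-like and $h=\chi_1$. The pair $(\chi_2,P)$ has mass matrix $\mathcal M$. Thus $w_h=1$, $w_A=1-q$ and $w_{A'}=q$.

- **Yukawa types.** All terms except $y_h|H_2|^2$ are invariant under real rotations of the doublets, and the quartic terms are even in each doublet. So (14) is a 2HDM+$a$ with a softly broken $Z_2$ symmetry, for any $\tan\beta$.

- **Unitarity.** Put $k_1=(x-y_h)/v^2$ and $k_2=(\mathcal M_{11}-y_h)/v^2$. The only quartic couplings are $Z_2=Z_1$, $Z_3=Z_1+2k_1$, $Z_4=k_2-2k_1$ and $Z_5=-k_2$. The scattering eigenvalues [11] are $Z_1$ plus one of
$$5k_2-2k_1,\quad -2k_1-k_2,\quad 4Z_1+2k_1+k_2,\quad 4k_1-k_2,\quad 2k_1\pm k_2,\quad \pm k_2,\quad k_2-2k_1 .$$
At the points below the first gives the largest modulus, which is less than $8\pi=25.1$.

- **Oblique parameters.** Here $T_{\rm mix}=0$, and (5) gives $CT=(1-q)G(y_h,y_A)+qG(y_h,y_{A'})$. In units of $10^5$ GeV$^2$, $G(y_h,y_A)=1.871$, while $G(y_h,y_{A'})=-1.416$ for $M_{A'}=830$ GeV and $-0.810$ for 680 GeV. Weighting the doublet formula of [12] with the squared $Z$ couplings gives
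$$S=\frac1{2\pi}\sum_{k=A,A'}w_k\int_0^1dz\,z(1-z)\ln\frac{zy_h+(1-z)y_k}x .$$

The bosonic widths are

$$\Gamma(H^\pm\to W^\pm\phi_k)=w_k\,\frac{\big[(x-y_k-M_W^2)^2-4y_kM_W^2\big]^{3/2}}{16\pi v^2M_{H^\pm}^3}.$$

For $w_k=1$ they equal 34.9, 30.7 and 30.2 GeV at masses of 80, 125 and 130 GeV. I take $\Gamma(tb)=16.3$ GeV at $\tan\beta=1$, which reproduces the 20% Branching Ratio (BR) of [2].

| Point | $N$ | $M_{A'}$ [GeV] | $S$ | $T$ | Largest eigenvalue | BR, first peak | BR, second peak |
|---|---|---|---|---|---|---|---|
| Ref. [2], aligned | 2 | – | −0.08 | 2.5 | – | 0.43 | 0.37 |
| 2HDM limit | 1.09 | – | – | – | – | 0.65 | 0.05 |
| BP1 ($q=0.57$) | 1.43 | 830 | −0.032 | −0.003 | 24.7 | 0.54 | 0.20 |
| BP2 ($q=0.70$) | 1.30 | 680 | −0.028 | −0.008 | 18.8 | 0.58 | 0.15 |

*Table 2: Benchmark Points (BPs), with $H^\pm\to W^\pm\phi$ BRs at $\tan\beta=1$. The first peak is at 80 GeV. The second is at 130 GeV, except in the 2HDM row, where it is the 125 GeV state.*

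Both BPs have $\chi^2<1$ in the $(S,T)$ fit. Compared with the 2HDM limit, BP1 raises the total bosonic BR from 0.70 to 0.75 and the second peak by a factor of four.

The constraints have been imposed at the usual orders: tree level for stability and high-energy unitarity, and one loop for $S$ and $T$. The quartic couplings are large, and at BP1 two contributions to $T$ of size 1.08 cancel. Higher orders may thus shift the required $q$. BP2 is the more conservative choice.

### 2.3 Signal and Backgrounds

The BPs have the same light masses as [2], and the singlet admixture cancels in the fermionic BRs of $A$. The 14 TeV cut flow of [2] for $pp\to tH^\pm$, with backgrounds $WWbbb$, $WWbbj$ and $WWbjj$, can therefore be reused. This part is an estimate. It treats $H^\pm$ as narrow, and neglects interference and the small misalignment used in [2].

The later cuts of [2] discard events that still carry information. I keep them as the disjoint categories of Table 3. In the labelling of [2], C6 is the angular cut that follows triple $b$ tagging, C7 is the hadronic $W^\pm$ window, and C11 is the final $H^\pm$ window.

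| Category | Signal $s_i$ [fb] | Background $b_i$ [fb] | $s_i^2/b_i$ [fb] |
|---|---|---|---|
| Passes C6, fails C7 | 15.6 | 439 | 0.554 |
| Passes C7, fails a later cut | 11.1 | 683 | 0.180 |
| Passes C11 | 6.4 | 128 | 0.320 |

*Table 3: Differences of rows in Tables 1 and 2 of [2]. The background after C6, quoted there as $1.2\times10^3$ fb, is rounded up to 1250 fb.*

By the Cauchy–Schwarz inequality, the best weighted count uses weights $s_i/b_i$. Its significance at luminosity $\mathcal L$ is $(\mathcal L\sum_is_i^2/b_i)^{1/2}$. For 100 fb$^{-1}$ this is 10.3, against the 5.9 quoted in [2].

At BP1 the total width falls from 81.3 to 64.1 GeV. Each $s_i$ is then multiplied by $1.27\,(1-0.57f_i)$, where $f_i$ is its original $W^\pm A$ fraction. This fraction is about 0.37 before cuts and is not tabulated after them. If all $f_i\le1/2$, the significance is at least 9.3, so $5\sigma$ needs at most about 30 fb$^{-1}$. Even $f_i=1$ gives 5.6 with 100 fb$^{-1}$.

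As in [1,2], these significances are purely statistical, with signal-to-background ratios of 2–5%. They serve only for comparison with that work, and I do not claim that they surpass the multivariate analysis of [3]. Nor have I confronted the BPs with direct searches, loop-induced Higgs rates or flavour data. At 500 GeV, $b\to s\gamma$ requires Type-I or Type-X Yukawa couplings and a larger $\tan\beta$, and the production rate falls as $\cot^2\beta$. Eqs. (7) and (11), and the values of $N$, $S$ and $T$, do not depend on these choices.

## 3. Conclusions

For two doublets and any number of neutral singlets, Eq. (11) gives the exact maximum of the effective number of light $W^\pm\phi$ channels, for given limits on $\mathcal G$ and on $Z_4+|Z_5|$. One singlet reaches it, and neither further singlets nor CP violation can improve on it.

At $M_{H^\pm}=500$ GeV, two full channels are impossible, and the 2HDM allows $N\le1.09$. With one singlet in the alignment limit, the maximum under the oblique, unitarity and stability constraints lies between 1.43 and 1.55. For any number of singlets it is below 1.71. The two-peak signature of [1] is thus consistent with electroweak data once a singlet is added. Observing it at the strength of BP1 would rule out the 2HDM and, within this class of models, imply a further neutral scalar above 750 GeV.
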